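\documentclass[aip,cp,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proofof}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Partial Waves from Moments in Two-Meson Photoproduction with Baryon Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments of the angular distribution of two photoproduced pseudoscalar mesons are usually inverted with one baryon spin amplitude per reflectivity. We drop this assumption. For every cutoff $\ell_{\max}\geqslant2$ and every larger number of spin amplitudes, we determine whether the moments measured on an unpolarized target fix generic partial waves. With one reflectivity and both nucleon spin amplitudes, a linearly polarized beam fixes all wave intensities and the real parts of all interferences. An elliptically polarized beam fixes the full spin density matrices, even after one amplitude of the opposite reflectivity is added. It also fixes three amplitudes of one reflectivity if $\ell_{\max}\geqslant4$. All other cases have continuous ambiguities. With both nucleon spin amplitudes in both reflectivities, the only spin-summed bilinears that are determined are linear combinations of the moments. The exotic and natural-exchange cross sections are not among them.
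\end{abstract}

\maketitle

\section{Introduction}

The search for hybrid mesons at Jefferson Lab relies on the partial-wave analysis of systems such as $\eta\pi$, where the exotic signal is a $P$ wave lying under the $D$ wave of the $a_2(1320)$. We consider the reaction
\begin{align}
\vec\gamma\,p\to P_1\,P_2\,R
\end{align}
at fixed energy, momentum transfer and mass of the pseudoscalar pair $P_1P_2$. The target is unpolarized and the spin of the baryon $R$ is not observed. In the rest frame of the pair, $P_1$ has angles $\Omega=(\theta,\phi)$ and unit direction vector $(x,y,z)$, with the $y$ axis normal to the reaction plane. The photon polarization makes an angle $\Phi$ with this plane. Our results hold in both the helicity and the Gottfried--Jackson frames.

References~\cite{Mathieu,JPAC} express the moments of the angular distribution in terms of partial waves $[\ell]^{(\epsilon)}_{m;k}$ of reflectivity $\epsilon=\pm$. The baryon spin index $k$ takes two values for a recoiling nucleon and four for a $\Delta$. The formulas given there for $S$, $P$ and $D$ waves omit the sum over $k$.

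Studies of the inverse problem have made the same simplification. Smith \textit{et al.}~\cite{Smith} showed for several wave sets of one reflectivity that linear polarization removes the Barrelet ambiguities known from pion beams~\cite{Chung}. Guo \textit{et al.}~\cite{Guo} found continuous ambiguities for some small wave sets with both reflectivities. Glazier and Mathieu~\cite{Glazier} added circular polarization and obtained unique numerical solutions with $S$, $P$ and $D$ waves. Most recently, Leahy \textit{et al.}~\cite{Leahy} stressed, for electroproduction, that a single spin amplitude is justified only when one trajectory dominates each naturality. They argued that the full sum over $k$ is otherwise underconstrained without target and recoil polarimetry.

Here we keep the sum over $k$. Theorem~\ref{th1} lists all cases with more than one spin amplitude in some reflectivity for which beam polarization alone gives a unique solution. Theorem~\ref{th2} identifies the bilinears that remain measurable when nothing is assumed about the baryon spin. The proofs are in the Appendices. They start from the tangent-space criterion for identifiability~\cite{CO}, which Ottaviani and Turatti applied to scalar sums of squares~\cite{OT}. We verify it for $2\times2$ matrices, in all degrees, using points in uniform position on plane curves. The rank-one matrix problem in one variable is treated in Ref.~\cite{Usevich}.

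\section{Moments of angular distribution}

We include all waves with $\ell\leqslant n\equiv\ell_{\max}$, so there are $N=(n+1)^2$ pairs $(\ell,m)$. We allow $r_\epsilon$ spin amplitudes in reflectivity $\epsilon$. The observables are linear in the matrices
\begin{align}
\rho^{(\epsilon)}_{\ell m,\ell'm'}=\sum_{k=1}^{r_\epsilon}[\ell]^{(\epsilon)}_{m;k}\,[\ell']^{(\epsilon)*}_{m';k},
\end{align}
which fix the waves up to a unitary transformation of $k$ in each reflectivity. Under Regge factorization, the rank of $\rho^{(\epsilon)}$ is also at most the number of exchanges of naturality $\epsilon$.

For each $k$ define
\begin{subequations}\label{eq:uw}
\begin{align}
u_k&=\sum_{\ell,m}[\ell]^{(+)}_{m;k}\re Y_\ell^m, & y\,w_k&=\sum_{\ell,m}[\ell]^{(+)}_{m;k}\im Y_\ell^m,\\
u'_k&=-\sum_{\ell,m}[\ell]^{(-)}_{m;k}\re Y_\ell^m, & y\,w'_k&=\sum_{\ell,m}[\ell]^{(-)}_{m;k}\im Y_\ell^m.
\end{align}
\end{subequations}
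The real and imaginary parts of $Y_\ell^m$ are even and odd in $y$, and $y^2=1-x^2-z^2$. Hence $u,u'$ are polynomials in $(x,z)$ of degree at most $n$, and $w,w'$ of degree at most $n-1$. Equation~\eqref{eq:uw} is an invertible linear change of variables with real coefficients. Introduce
\begin{align}\label{eq:J}
J=\sum_k\begin{pmatrix}u_k\\ yw_k\end{pmatrix}\begin{pmatrix}u_k\\ yw_k\end{pmatrix}^{\!\dagger}
+\sum_k\begin{pmatrix}yw'_k\\ u'_k\end{pmatrix}\begin{pmatrix}yw'_k\\ u'_k\end{pmatrix}^{\!\dagger}.
\end{align}
With linear and circular polarizations $P_\gamma$ and $P_C$, the intensity is $I^0-P_\gamma I^1\cos2\Phi-P_\gamma I^2\sin2\Phi-P_CI^3$. The expressions of Refs.~\cite{Mathieu,Glazier} become
\begin{align}
I^0&=2\kappa(J_{11}+J_{22}), & I^1&=-2\kappa(J_{11}-J_{22}), & I^2&=-4\kappa\re J_{12}, & I^3&=4\kappa\im J_{12},
\end{align}
where $\kappa$ is the phase space factor. The moments $H^\alpha(LM)$ are the harmonic coefficients of $I^\alpha$. A linearly polarized beam measures $H^{0,1,2}$, that is $\re J$, which depends only on $\re\rho^{(\pm)}$. An elliptically polarized beam adds $H^3$ and measures all of $J$. Exchanging the reflectivities only reverses the signs of $I^1$ and $I^2$, so we may take $r_+\geqslant r_-$.

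We homogenize by writing $(1,x,z)=(x_0,x_1,x_2)$. Let $S_d$ be the space of complex forms of degree $d$, with $S_d=0$ for $d<0$, and set
\begin{align}
\Delta&=x_0^2-x_1^2-x_2^2, & E_d&=S_d\oplus S_{d-1}, & \hat E&=\{(\Delta w',u')^T\}\subset E_{n+1}.
\end{align}
Thus $\Delta$ stands for $y^2$, $\dim E_d=(d+1)^2$ and $\dim\hat E=N$. Let $F$ be the matrix with columns $(u_k,w_k)^T\in E_n$, and $\hat F$ the matrix with columns $(\Delta w'_k,u'_k)^T\in\hat E$. With $D=\mathrm{diag}(1,y)$, the data are equivalent to
\begin{align}\label{eq:M}
\mathcal M=D^{-1}JD^{-1}=FF^\dagger+\Delta^{-1}\hat F\hat F^\dagger.
\end{align}
Complex conjugation always acts on the coefficients of the forms.

The entries $J_{11},J_{22}$ are real forms in $S_{2n}$, and $J_{12}/y$ is a complex form in $S_{2n-1}$. This gives $6n^2+7n+2$ real moments with linear polarization and $8n^2+8n+2$ with elliptical polarization. If $r_-=0$, then $\Delta$ divides $J_{22}$, and both numbers drop by $4n+1$.

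\section{Partial waves}

A statement holds for \emph{generic} waves if it holds outside a proper real algebraic subset, and hence with probability one. A \emph{solution} is any set of waves, generic or not, with $\ell\leqslant n$ and at most $r_\pm$ spin amplitudes that reproduces the measured moments.

\begin{theorem}\label{th1}
Let $n\geqslant2$, $r_+\geqslant2$ and $r_+\geqslant r_-$, and let the moments come from generic waves.
\begin{enumerate}
\item[(a)] If $(r_+,r_-)=(2,0)$, the moments $H^{0,1,2}$ determine $\re\rho^{(+)}$. The solutions $\rho^{(+)}$ form two disjoint two-dimensional spheres, and $H^3$ selects exactly one point on them.
\item[(b)] If $(r_+,r_-)=(2,1)$, the moments $H^{0,1,2,3}$ determine $\rho^{(+)}$ and $\rho^{(-)}$.
\item[(c)] If $(r_+,r_-)=(3,0)$ and $n\geqslant4$, the moments $H^{0,1,2,3}$ determine $\rho^{(+)}$.
\item[(d)] In every other case there is a continuous family of solutions. They have different $\re\rho^{(\pm)}$ for a linearly polarized beam, and different $\rho^{(\pm)}$ for an elliptically polarized beam.
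\end{enumerate}
\end{theorem}

Part (a) applies when natural exchange dominates. Every intensity $\sum_k|[\ell]^{(+)}_{m;k}|^2$ is then measurable with a linearly polarized beam, although flip and non-flip amplitudes both contribute. Part (b) covers any number of natural exchanges on a nucleon together with one unnatural trajectory. For $S$, $P$ and $D$ waves it recovers 49 parameters from 50 moments. Part (c) concerns higher-spin baryons such as the $\Delta$.

Part (d) follows from counting. A positive semidefinite Hermitian matrix of rank $r$ has $2rN-r^2$ parameters. For $2r\leqslant N$, its real part is an arbitrary real positive semidefinite matrix of rank at most $2r$, with $2rN-r(2r-1)$ parameters. Subtracting the number of moments gives Table~\ref{tab}. The number of parameters cannot decrease when $r_\pm$ grow, so the excess is positive in every case of (d). By the constant rank theorem, the solution set through a generic point has dimension at least this excess.

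\begin{table}[htb]
\caption{\label{tab}Number of parameters minus number of moments. The parameters are those of $\re\rho^{(\pm)}$ for linear polarization and of $\rho^{(\pm)}$ for elliptical polarization.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$(r_+,r_-)$ & $(2,0)$ & $(2,1)$ & $(3,0)$ & $(2,2)$ & $(3,1)$ & $(4,0)$\\
\hline
linear & $-2n^2+5n-3$ & $5n-3$ & $9n-10$ & $>0$ & $>0$ & $>0$\\
elliptical & $-(2n-1)^2$ & $-2n^2+4n-1$ & $-2n^2+8n-4$ & $8n-2$ & $8n-4$ & $12n-9$
\end{tabular}
\end{ruledtabular}
\end{table}

For $n\geqslant2$, the theorem says that the solution is unique exactly when the excess is negative. This cannot be inferred from the count, and it fails for $n=1$. In that case $(r_+,r_-)=(2,0)$ gives 12 parameters and 13 moments with elliptical polarization. However, the $w_k$ are constants, so the spin basis can be chosen with $w_2=0$. Then $u_2\to\bar u_2$ changes $\rho^{(+)}$ and preserves $J$.

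Theorem~\ref{th1} concerns exact moments and the complete wave set $\ell\leqslant n$. The cutoff and the ranks are hypotheses of the analysis. We make no claim about restricted wave sets or statistical precision.

\section{Cross sections}

Without a dynamical assumption, a recoiling nucleon has $r_+=r_-=2$. The waves are then ambiguous, but one might hope that the rank constraint still fixes some cross sections. It does not.

\begin{theorem}\label{th2}
Let $n\geqslant2$ and $r_\pm\geqslant2$.
\begin{enumerate}
\item[(a)] The $8n^2+8n+2$ moments $H^{0,1,2,3}$ have independent differentials at generic waves. For $r_\pm=2$, the solutions $\rho^{(\pm)}$ near a generic one form a manifold of dimension $8n-2$ with elliptical polarization, and $2n^2+9n-2$ with linear polarization.
\item[(b)] Let $Q=\tr C_+\rho^{(+)}+\tr C_-\rho^{(-)}$, with fixed Hermitian matrices $C_\pm$. Either $Q$ is identically a linear combination of the moments $H^{0,1,2,3}$, or $Q$ varies continuously among the solutions near generic waves.
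\end{enumerate}
\end{theorem}

For $S$, $P$ and $D$ waves, the dimensions in (a) are 14 and 24.

To apply (b), fix $1\leqslant\ell\leqslant n$. For each of the $2\ell+1$ orthonormal real harmonics $Y$ of degree $\ell$, the vector $(Y,0)^T$ is an allowed term in Eq.~\eqref{eq:J}. It has $\epsilon=+$ if $Y$ is even in $y$, and $\epsilon=-$ if $Y$ is odd. By the addition theorem, the incoherent sum of these terms gives $J=\mathrm{diag}(\mathrm{const},0)$, exactly like a pure $S^{(+)}_0$ wave.

A linear combination of moments takes the same value on these two configurations. The cross section of a given $\ell$, the odd-wave cross section and the cross section of a given reflectivity each differ between them, for a suitable $\ell$. By Theorem~\ref{th2}, none of these cross sections is generically determined when $r_\pm\geqslant2$, whatever the beam polarization. The example with $\ell=1$ has ranks $(2,1)$, so it also shows that genericity is needed in Theorem~\ref{th1}(b).

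\appendix

\section{Algebraic tools}

Throughout the Appendices $n\geqslant2$ and $\nu=N-2=n^2+2n-1$. We treat the waves and their conjugates as independent complex variables, so that $F^\dagger$ becomes $G^T$. A nonzero polynomial in these variables cannot vanish at all physical points. A property of generic complex points therefore holds for generic physical waves. A tilde denotes a second solution, padded with zero columns if necessary.

\begin{lemma}\label{lem:tan}
Let $\Psi$ be a polynomial map between complex vector spaces and $\pi$ a generic point. If $\Psi(\tilde\pi)=\Psi(\pi)$, the image of $d\Psi_{\tilde\pi}$ is contained in the image of $d\Psi_\pi$.
\end{lemma}
\proofof Let $\mathcal Y$ be the Zariski closure of the image of $\Psi$. By generic smoothness, $\mathcal Y$ is smooth at $\Psi(\pi)$ and $d\Psi_\pi$ maps onto its tangent space there. The differential at any other preimage maps into the same space.\done

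\begin{lemma}\label{lem:prod}
For generic $f_1,\dots,f_4\in E_n$, the sixteen matrices $f_if_j^T$ are linearly independent.
\end{lemma}
\proofof It suffices to give one example for the ten symmetric combinations and one for the six antisymmetric ones. For the first, take $(x_0^n,0)$, $(x_1^n,0)$, $(x_2^n,0)$, $(0,x_0^{n-1})$. For the second, take $(x_0^n,0)$, $(0,x_1^{n-1})$, $(x_1^n,x_2^{n-1})$, $(x_2^n,x_0^{n-1})$. Their six determinants are nonzero and have no monomial in common.\done

Let $Z$ be a finite set. A subspace $W\subset\C^Z$ of dimension $d$ is \emph{uniform} if its values at any $d$ points can be prescribed freely. This has three consequences.
\begin{itemize}
\item[(U1)] For any set $K$ of fewer than $d$ points, some element of $W$ vanishes exactly on $K$. It is unique up to a factor if $|K|=d-1$.
\item[(U2)] The values at $d+1$ points satisfy a unique linear relation, and all its coefficients are nonzero.
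\item[(U3)] If $|Z|>d$ and a function $\varphi$ satisfies $\varphi W\subset W$, then $\varphi$ is constant. Indeed, multiplying a relation in (U2) by $\varphi$ gives another relation.
\end{itemize}

We use the following classical facts about an irreducible complex curve spanning $\mathbb P^d$, $d\geqslant2$~\cite{ACGH}. A general hyperplane section consists of distinct points, any $d$ of which are independent. The monodromy of these points is the full symmetric group. Their number exceeds $d$ unless the curve is rational.

\begin{lemma}\label{lem:pts}
Let $F$ and $G$ be generic $2\times2$ matrices with columns in $E_n$. Put $\Gamma_F=\det F$ and $\Gamma_G=\det G$.
\begin{enumerate}
\item[(i)] $\Gamma_F$ and $\Gamma_G$ define smooth curves meeting transversally in a set $Z$ of $(2n-1)^2$ points. The variety of triples $(F,G,\text{ordering of }Z)$ is irreducible.
\end{enumerate}
For $p\in Z$, fix coordinates and nonzero vectors with $\xi_p^TF(p)=\eta_p^TG(p)=0$. Define functions on $Z$ by $[f](p)=\xi_p^Tf(p)$ and $\langle g\rangle(p)=\eta_p^Tg(p)$.
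\begin{enumerate}
\item[(ii)] For $f\in E_d$, $[f]=0$ if and only if $f=F\alpha+\Gamma_Ge$ with $\alpha\in S_{d-n}\oplus S_{d-n}$ and $e\in E_{d-2n+1}$.
\item[(iii)] The spaces $[E_{n-1}]$, $[E_n]$ and $[\hat E]$ are uniform, of dimensions $n^2$, $\nu$ and at least $\nu+1$.
\end{enumerate}
The same holds for $\langle\,\cdot\,\rangle$, with $F$ and $G$ exchanged.
\end{lemma}
\proofof (i) Fix the first column $(u,w)^T$ of $G$ and vary the second. Then $\Gamma_G$ runs through the linear system $uS_{n-1}+wS_n$. Its base points are the transversal intersections $u=w=0$, where the general member is smooth. By Bertini's theorem $\Gamma_G$ is smooth, hence irreducible, and so is $\Gamma_F$. In particular $F$ has rank one all along $\Gamma_F$. On $\Gamma_F$ the system has no base points, and it defines a birational map because it contains $uS_{n-1}$. Thus $Z$ is a general hyperplane section. Its monodromy is the full symmetric group, which gives irreducibility.

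(ii) On $\Gamma_F$, the rows of $\adj F$ are left null vectors of $F$. If $[f]=0$, then $(\adj F)f$ vanishes on $Z$. Max Noether's theorem gives $(\adj F)f=\Gamma_F\alpha+\Gamma_G\beta$. Multiplying by $F$ yields $\Gamma_F(f-F\alpha)=\Gamma_GF\beta$, so $\Gamma_G$ divides $f-F\alpha$. The converse is immediate.

(iii) By (ii), the kernel on $E_{n-1}$ is zero, and the kernel on $E_n$ is spanned by the columns of $F$. Next, suppose $F\alpha\in\hat E$ with $\alpha$ linear. Then $\alpha_1u_1+\alpha_2u_2$ vanishes on the conic $\Delta=0$, where $(u_1,u_2)$ is the first row of $F$. On the conic, $u_1,u_2$ are coprime binary forms of degree $2n>2$, so $\alpha=0$. The kernel on $\hat E$ therefore has dimension at most $\dim E_{2-n}\leqslant1$. Finally, by the irreducibility in (i), a rank condition on a tuple of points of $Z$ holds either for all tuples or for none when $(F,G)$ is generic. A space of dimension $d$ takes independent values at some $d$ points, so it does at any $d$ points.\done

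\section{Proof of Theorem~\ref{th1}(a)}

Let $f_1,\dots,f_4$ be the real and imaginary parts of the two columns of $F$, and let $X$ be the real $2\times4$ matrix they form. Then $\re\mathcal M=XX^T$. Let $f$ be a column of a second solution $\tilde X$. Lemma~\ref{lem:tan}, applied to the complexification of $X\mapsto XX^T$, shows that for every $g\in E_n$
\begin{align}\label{eq:tan20}
fg^T+gf^T=\sum_{i=1}^4\left(f_ia_i^T+a_if_i^T\right)\quad\text{for some }a_i\in E_n.
\end{align}

The curve $\Gamma=\det(f_1,f_2)=0$ is smooth, of genus $(n-1)(2n-3)\geqslant1$. Contraction with the left null vector $\xi$ of $(f_1,f_2)$ turns each $g\in E_n$ into a section $\xi^Tg$ of a line bundle on $\Gamma$. If this section vanishes, $\Gamma$ divides $\adj(f_1,f_2)\,g$, so $g$ is a constant combination of $f_1,f_2$. The sections thus form a space of dimension $\nu$. They have no common zero, and they include all multiples of $\xi^T(1,0)^T$ by $S_n$. They therefore map $\Gamma$ birationally to a curve spanning $\mathbb P^{\nu-1}$.

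The zeros of $\xi^Tf_3$ are a general hyperplane section of this non-rational curve. There are at least $\nu$ of them, and $\xi^TE_n$ restricts on them to a uniform space $W$ of dimension $\nu-1$. The kernel of this restriction is spanned by $f_1,f_2,f_3$, and $\xi^Tf_4$ vanishes at none of these points.

Contracting Eq.~\eqref{eq:tan20} with $\xi$ on both sides shows that $\varphi=\xi^Tf/\xi^Tf_4$ satisfies $\varphi W\subset W$. By (U3), $\varphi$ is constant. Hence $f$ lies in the span of $f_1,\dots,f_4$, and $\tilde X=XO$ with a constant real matrix $O$. Now $X(1-OO^T)X^T=0$, so $O$ is orthogonal by Lemma~\ref{lem:prod}. Conversely, every orthogonal $O$ gives a solution.

Let $\mathsf X$ be the real $N\times4$ matrix of waves corresponding to $X$. The solutions are precisely
\begin{align}
\tilde\rho^{(+)}=\mathsf X(1+i\mathcal J)\mathsf X^T,\qquad \mathcal J^T=-\mathcal J,\qquad\mathcal J^2=-1,
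\end{align}
with $\mathcal J$ real. Their real part is fixed. The matrices $\mathcal J$ form the space $O(4)/U(2)$, which consists of two disjoint two-spheres. Finally, $H^3$ measures $\im\mathcal M=X\mathcal JX^T$, which fixes $\mathcal J$ by Lemma~\ref{lem:prod}.\done

\section{Proof of Theorem~\ref{th1}(b)}

The complexified data are $\mathcal M=FG^T+\Delta^{-1}\hat f\hat g^T$, with $F,G$ as in Lemma~\ref{lem:pts} and $\hat f,\hat g\in\hat E$.

\textit{Reduction to the points $Z$.} Let $f$ be a column of $\tilde F$. By Lemma~\ref{lem:tan}, for every $g\in E_n$,
\begin{align}\label{eq:tan21}
fg^T=AG^T+FB^T+\Delta^{-1}\big(\hat a\hat g^T+\hat f\hat b^T\big),
\end{align}
where $A,B$ have columns in $E_n$ and $\hat a,\hat b\in\hat E$. The last term must be a polynomial, so the second components satisfy $\hat a_2\hat g_2+\hat f_2\hat b_2=0$ on the conic $\Delta=0$. There $\hat f_2$ and $\hat g_2$ are coprime, so $\hat a_2=\gamma\hat f_2$ and $\hat b_2=-\gamma\hat g_2$ on the conic, with $\gamma$ constant. The first components are divisible by $\Delta$ by definition. Hence $\hat a-\gamma\hat f=\Delta a$ and $\hat b+\gamma\hat g=\Delta b$ with $a,b\in E_{n-1}$, and the last term equals $a\hat g^T+\hat fb^T$. Contracting with $\xi_p$ and $\eta_p$ gives
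\begin{align}\label{eq:W21}
[f]\,\langle E_n\rangle\subset W\equiv[E_{n-1}]\langle\hat g\rangle+[\hat f]\langle E_{n-1}\rangle.
\end{align}

\textit{A nondegenerate form.} We claim that for generic $\hat f,\hat g$ there are weights $\lambda_p$ that annihilate $W$ and make $\sum_p\lambda_p[f](p)\langle g\rangle(p)$ a nondegenerate form on $[E_n]\times\langle E_n\rangle$. It suffices to find one example in which $W$ has its maximal dimension $2n^2$. Near such an example the annihilator of $W$ is a vector bundle, and nondegeneracy is an open condition.

Since $(2n-1)^2\geqslant2n^2+1$, we can choose disjoint sets $Z_1,Z_2\subset Z$ of $n^2$ points each and a further point $q$. Choose $K_1\subset Z_1$ with $2n-2$ points. Then $K=Z_2\cup\{q\}\cup K_1$ has $\nu$ points. By (U1) and Lemma~\ref{lem:pts}(iii), there are elements of $\hat E$ such that $[\hat f]$, $\langle\hat g^{(0)}\rangle$ and $\langle\hat g^{(1)}\rangle$ vanish exactly on $Z_1$, $K$ and $Z_2$, respectively. Put $\hat g=\hat g^{(0)}+\tau\hat g^{(1)}$. For small $\tau\neq0$, $\langle\hat g\rangle$ vanishes exactly on $Z_2$. Restricting $W$ to $Z_1$ and $Z_2$ then shows that $\dim W=2n^2$.

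Let $\mu$ be the relation (U2) of $[E_{n-1}]$ on $Z_1\cup\{q\}$, and $\mu'$ that of $\langle E_{n-1}\rangle$ on $Z_2\cup\{q\}$, normalized to $\mu_q=\mu'_q=1$. Set
\begin{align}
\lambda_q&=1, & \lambda_p&=\mu_p\frac{\langle\hat g\rangle(q)}{\langle\hat g\rangle(p)}\quad(p\in Z_1), & \lambda_p&=\mu'_p\frac{[\hat f](q)}{[\hat f](p)}\quad(p\in Z_2),
\end{align}
and $\lambda_p=0$ elsewhere. These weights annihilate both terms of $W$. As $\tau\to0$, they tend to nonzero limits on $K$ and to zero outside $K$. The values on $K$ are coordinates on both $[E_n]$ and $\langle E_n\rangle$. In these coordinates the limiting form is diagonal and nondegenerate. The form is thus nondegenerate for small $\tau$, which proves the claim.

\textit{Conclusion.} The claim and Eq.~\eqref{eq:W21} give $[f]=0$. By Lemma~\ref{lem:pts}(ii), $\tilde F=FA_0$ with a constant matrix $A_0$. Return to physical waves, and let $\hat h\in\hat E$ be the negative-reflectivity column of the second solution. With $\Lambda=1-A_0A_0^\dagger$, Eq.~\eqref{eq:M} gives
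\begin{align}\label{eq:last}
\Delta\,F\Lambda F^\dagger=\hat h\hat h^\dagger-\hat f\hat f^\dagger.
\end{align}
Write $\hat f=(\Delta w',u')^T$. Since $n\geqslant2$, the forms $w'$ and $u'$ have a common complex zero, and generically $\Delta\Gamma_F\bar\Gamma_F\neq0$ there. At that point the right-hand side has rank at most one, so $\det\Lambda=0$.

The determinant of Eq.~\eqref{eq:last} now says that $\det(\hat h,\hat f)$ times its conjugate vanishes identically. Hence $\det(\hat h,\hat f)=0$. The components of $\hat f$ are coprime, so $\hat h=\gamma\hat f$ with $\gamma$ constant. The $22$ entry of Eq.~\eqref{eq:last} on the conic gives $|\gamma|=1$, and then $\Lambda=0$. Both $\rho^{(\pm)}$ are therefore unchanged.\done

\section{Proof of Theorem~\ref{th1}(c)}

Write $\mathcal M=FG^T+f_3g_3^T$, where $F,G$ contain the first two columns. Abbreviate $V=[E_n]$ and $V'=\langle E_n\rangle$. For a column $f$ of a second solution, Lemma~\ref{lem:tan} and contraction on $Z$ give
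\begin{align}\label{eq:W30}
[f]\,V'\subset W\equiv V\langle g_3\rangle+[f_3]V',\qquad\dim W\leqslant2\nu-1.
\end{align}
For $n\geqslant4$ we have $|Z|-(2\nu-1)=2n^2-8n+4\geqslant4$.

For a set $K$ of $\nu-1$ points, let $f_K\in V$ and $g_K\in V'$ vanish exactly on $K$. For $q\in K$, let $f_q\in V$ equal one at $q$ and zero on the rest of $K$. The complement $K^c$ has at least $\nu+4$ points. We first show that
\begin{align}\label{eq:notin}
g_Kf_q\notin f_KV'\quad\text{on }K^c,\qquad\text{for all }K\text{ and }q\in K.
\end{align}

\textit{Proof of Eq.~\eqref{eq:notin}.} This is a rank condition, so by Lemma~\ref{lem:pts}(i) it otherwise fails for all $(K,q)$. Suppose it does. The $f_q$ and $f_K$ form a basis of $V$, so multiplication by $g_K/f_K$ on $K^c$ defines an isomorphism $V\to V'$ for every $K$. If two sets $K$ differ by one point, their complements share more than $\nu$ points, and (U3) shows that the two isomorphisms are proportional. All of them are thus proportional, and $V'=\psi V$ for a nowhere vanishing function $\psi$ on $Z$.

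Choose a linear map $\Theta:E_n\to E_n$ with $\langle\Theta f\rangle=\psi[f]$. If $x_if=x_jf'$, then $\langle x_i\Theta f-x_j\Theta f'\rangle=0$. Since $E_{2-n}=0$, Lemma~\ref{lem:pts}(ii) gives $x_i\Theta f-x_j\Theta f'=G\alpha$.

Take any point $\zeta$ of $\Gamma_G$ with nonzero coordinates, and let $\eta$ be the left null vector of $G(\zeta)$. The functional $\chi(f)=\eta^T(\Theta f)(\zeta)$ satisfies $\zeta_i\chi(f)=\zeta_j\chi(f')$ whenever $x_if=x_jf'$. Applied to monomials in each component, this gives $\chi(f)=\omega^Tf(\zeta)$ for some $\omega\in\C^2$. We have $\omega\neq0$, because $\Theta$ is onto modulo the columns of $G$. Also, $\Theta$ sends the columns of $F$ into the span of those of $G$, so $\omega^TF(\zeta)=0$. Then $\Gamma_F$ vanishes at infinitely many points of $\Gamma_G$, a contradiction.

\textit{A form of rank $\nu-1$.} Take $[f_3]=f_K$ and $\langle g_3\rangle=g_K+\tau h$, where $h\in V'$ vanishes nowhere. For small $\tau\neq0$, the function $\langle g_3\rangle$ vanishes nowhere. Both terms of $W$ then have dimension $\nu$. An element of their intersection vanishes on $K$, so it is a multiple of $f_K\langle g_3\rangle$. Hence $\dim W=2\nu-1$ is maximal.

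By Eq.~\eqref{eq:notin}, we can choose weights $\lambda_p$ on $K^c$ that annihilate $f_KV'$ and none of the functions $g_Kf_q$. Extend them to $K$ by
\begin{align}
\lambda_q=-\frac{1}{\tau h(q)}\sum_{p\in K^c}\lambda_p\,\langle g_3\rangle(p)\,f_q(p).
\end{align}
They now annihilate every $f_q\langle g_3\rangle$ as well as $f_KV'$, and hence all of $W$. As $\tau\to0$, the weights $\tau\lambda$ tend to a limit supported exactly on $K$. The associated form on $V\times V'$ therefore has rank at least $\nu-1$ for small $\tau$. Since $\dim W$ is maximal, such weights exist for generic $f_3,g_3$.

\textit{Conclusion.} The left kernel of this form has dimension at most one and contains $[f_3]$. By Eq.~\eqref{eq:W30} it also contains $[f]$. Thus $f$ lies in the span of the columns of $F_3=(F,f_3)$, and the second solution is $F_3A_0$ with $A_0$ constant. Then $F_3(1-A_0A_0^\dagger)F_3^\dagger=0$. The nine products $f_if_j^\dagger$ are generically independent, because Lemma~\ref{lem:prod} provides real examples. So $A_0$ is unitary and $\rho^{(+)}$ is unchanged.\done

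\section{Proof of Theorem~\ref{th2}}

We call four forms of degree $n$ \emph{good} if the ideal they generate contains $S_{2n-1}$, and hence $S_{2n}$. This is a Zariski-open condition.

\begin{lemma}\label{lem:good}
For generic $a\in S_1$, $b,c\in S_{n-1}$ and $v_1,v_2\in S_n$, the forms $ab,ac,v_1,v_2$ are good.
\end{lemma}
\proofof Consider the graded algebra $\mathcal A=\C[x_0,x_1,x_2]/(x_0^{n-1},x_1^{n-1},x_2^n)$. Its Hilbert function is unimodal and symmetric about degree $(3n-5)/2$, so $\dim\mathcal A_{2n-2}=\dim\mathcal A_{n-3}\leqslant\dim\mathcal A_{n-2}$. By Stanley's theorem~\cite{Stanley}, multiplication by any power of $x_0+x_1+x_2$ has maximal rank between graded pieces of $\mathcal A$. The $n$th power thus maps $\mathcal A_{n-2}$ onto $\mathcal A_{2n-2}$. Hence generic $b,c,v_1,v_2$ generate $S_{2n-2}$. On the line $a=0$, the coprime binary forms $v_1,v_2$ generate all forms of degree $2n-1$. Therefore $S_{2n-1}=aS_{2n-2}+v_1S_{n-1}+v_2S_{n-1}$, and the lemma follows.\done

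\textit{Part (a).} Call a set of waves \emph{regular} if the moments have independent differentials there. Consider waves with all $w_k=w'_k=0$, and with $u_k=u'_k=0$ for $k>2$. At such a point
\begin{align}\label{eq:dJ}
\delta J_{11}&=\sum_k(u_k\,\delta\bar u_k+\bar u_k\,\delta u_k), &
\delta J_{22}&=\sum_k(u'_k\,\delta\bar u'_k+\bar u'_k\,\delta u'_k), &
\delta J_{12}/y&=\sum_k(u_k\,\delta\bar w_k+\bar u'_k\,\delta w'_k).
\end{align}
The three variations involve separate variables. The point is regular if the quadruples
\begin{align}\label{eq:quad}
(u_1,u_2,\bar u_1,\bar u_2),\qquad(u'_1,u'_2,\bar u'_1,\bar u'_2),\qquad(u_1,u_2,\bar u'_1,\bar u'_2)
\end{align}
are good. By Lemma~\ref{lem:good} this holds for generic $u_k,u'_k$. Regular points therefore exist, and so are generic. For $r_\pm=2$ the matrices $\rho^{(\pm)}$ have $8N-8$ parameters. Subtracting the numbers of moments gives the stated dimensions.

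\textit{Part (b).} If $dQ$ is independent of the differentials of the moments at one regular point, it is so generically, and the second alternative holds. Assume that this never happens. Then $Q$ is locally constant on the manifold of solutions through every regular point. Write
\begin{align}
Q=\sum_k\left[C_1(u_k)+2\re B_+(u_k,\bar w_k)+C_3(w_k)\right]+\sum_k\left[C_2(u'_k)+2\re B_-(\bar u'_k,w'_k)+C_4(w'_k)\right],
\end{align}
where the $C_i$ are Hermitian forms and the $B_\pm$ are complex bilinear forms.

We test $Q$ on two subfamilies of the points used in part (a), leaving unspecified forms $u_{1,2},u'_{1,2}$ free. In each subfamily, once complexified, every quadruple in Eq.~\eqref{eq:quad} can be specialized so that it spans the same space as the forms of Lemma~\ref{lem:good}. Generic members of both subfamilies are therefore regular.

First take $u_1=ab+iv_1$ and $u_2=ac+iv_2$, with $a,b,c,v_1,v_2$ real. For any real $e\in S_1$, the variation $\delta u_1=ec$, $\delta u_2=-eb$ preserves $J$ to first order. Decompose
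\begin{align}
C_1(u)=R(\re u,\re u)+R(\im u,\im u)+2T(\re u,\im u),
\end{align}
with $R$ symmetric and $T$ antisymmetric. The condition $\delta Q=0$ is the polynomial identity
\begin{align}
R(ab,ec)-R(eb,ac)+T(ec,v_1)-T(eb,v_2)=0.
\end{align}
It gives $T=0$ and $R(ab,ec)=R(eb,ac)$. Evaluated on two products of $n$ linear forms, $R$ is therefore symmetric in all $2n$ factors. Hence $C_1(u)=\lambda_1(u\bar u)$ for a real linear functional $\lambda_1$ on $S_{2n}$. In the same way $C_2(u')=\lambda_2(u'\bar u')$. After subtracting the combination of moments $\lambda_1(J_{11})+\lambda_2(J_{22})$ from $Q$, we may assume $C_1=C_2=0$.

Next take $u_1=ab$ and $\bar u'_1=ac$, with $a,b,c$ complex. By Eq.~\eqref{eq:dJ}, the variation
\begin{align}\label{eq:var}
\delta\bar w_1=\gamma c,\qquad\delta w'_1=-\gamma b,\qquad\gamma\in\C,
\end{align}
preserves $J$ to first order. The condition $\delta Q=0$ gives $B_+(ab,c)=B_-(ac,b)$. Let $b$ and $c$ be products of linear forms. This common value is symmetric under exchanging $a$ with any factor of $b$, and with any factor of $c$. It is thus symmetric in all $2n-1$ factors. So both $B_\pm$ are given by one linear functional $\lambda_3$ applied to the product of their arguments. After subtracting $2\re\lambda_3(J_{12}/y)$, only $C_3$ and $C_4$ remain in $Q$.

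At a regular point, the vector~\eqref{eq:var} with $\gamma=1$ is tangent to a curve of exact solutions, parametrized by $\tau$. Along this curve
\begin{align}
Q=\tau^2\left[C_3(\bar c)+C_4(b)\right]+O(\tau^3),
\end{align}
and $Q$ is constant. Since $b$ and $c$ are independent and generic, $C_3=C_4=0$. The original $Q$ was therefore a linear combination of the moments.\done

\end{document}
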